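\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\g}{\mathfrak g}
\newcommand{\cW}{\mathcal W}
\newcommand{\iW}{{}^\imath\mathcal W}
\newcommand{\Yt}{{}^\imath\mathcal Y}
\newcommand{\Pt}{{}^\imath\mathcal P}
\newcommand{\Qt}{Q^\imath}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
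\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Straightening and shifted iYangians]{A straightening proof that shifted $\mathrm{i}$Yangians\\ quantize fixed point loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu, Wang and Weekes proved that the shifted iYangian ${}^\imath\mathcal Y_\mu$ of any quasi-split ADE type quantizes a fixed point locus ${}^\imath\mathcal W_\mu$ in a loop group, and they described $\C[{}^\imath\mathcal W_\mu]$ by Poisson generators and relations. We give a simpler proof of the full theorem, which treats all even spherical coweights $\mu$ at once. It rests on one straightening law, valid both in ${}^\imath\mathcal Y_\mu$ and in its classical limit. The law is proved by induction on an auxiliary nonnegative weight, and it replaces their three-stage comparison of filtrations as well as their Poisson spanning argument.
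\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Shifted Yangians are filtered deformations of the coordinate rings of certain subschemes $\cW_\mu$ of a loop group. This was shown in \cite{KWWY14} for dominant coweights $\mu$ and in \cite{FKPRW} in general, and it underlies the quantization of affine Grassmannian slices. Lu, Wang and Weekes \cite{LWW25a} found the counterpart for quasi-split symmetric pairs: the shifted iYangians of \cite{LWW25b} quantize the fixed point loci of an involution of $\cW_\mu$. Their approach to quantizing affine Grassmannian islices is built on this theorem. Our aim is to prove the theorem more directly.

\subsection{Shifted iYangians and the loci $\iW_\mu$}

Let $(\I,\tau)$ be a quasi-split Satake diagram of type ADE, and let $\mu=\eta+\tau\eta$ be an even spherical coweight. The shifted iYangian $\Yt_\mu$ has a PBW basis, and $\eta$ assigns a degree to each basis vector. This gives a filtration $F_\eta$ of the vector space $\Yt_\mu$. The locus $\iW_\mu$ carries the doubled Dirac bracket. Section \ref{sec:setting} has the definitions, and Remarks \ref{rem:def}, \ref{rem:misprint} and \ref{rem:eps} record the few places where a printed formula of \cite{LWW25a} needs adjusting. The following is \cite[Theorem 4.8]{LWW25a}, in which $\eta$ is called $\mu_1$.

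\begin{alphatheorem}[Propositions \ref{prop:gr}, \ref{prop:geom} and \ref{prop:shift}]\label{thm:A}
For all $\mu$ and $\eta$ as above, the following hold.
\begin{enumerate}
\item $F_\eta$ is an algebra filtration with commutative associated graded, and $\gr^{F_\eta}\Yt_\mu\cong\C[\iW_\mu]$ as $\Qt\times\Z$-graded Poisson algebras. The symbols of $H_i^{(r)},B_i^{(s)}$ correspond to $h_i^{(r)},b_i^{(s)}$.
\item The functions $h_i^{(r)},b_i^{(s)}$ and the relations \eqref{P0}--\eqref{P4} form a Poisson presentation of $\C[\iW_\mu]$.
\item The elements $b_\beta^{(s)}$, $h_i^{(r)}$ indexed as in \eqref{PBWgens} freely generate the commutative algebra $\C[\iW_\mu]$.
\item Let $\nu$ be an antidominant coweight with $\nu+\tau\nu$ even. The shift homomorphism $\Yt_\mu\to\Yt_{\mu+\nu+\tau\nu}$ is filtered for $F_\eta$ and $F_{\eta+\nu}$, and its associated graded is pullback along the shift map $\iW_{\mu+\nu+\tau\nu}\to\iW_\mu$.
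\end{enumerate}
\end{alphatheorem}

\subsection{A straightening law}

The main obstacle is to show that $F_\eta$ respects products. The relations let one reorder a product modulo terms of lower degree. However, the degrees are in general unbounded below, so an induction on the degree need not terminate. In \cite[Proposition 4.14]{LWW25a}, modeled on \cite[Proposition 5.7]{FKPRW}, this is overcome in three stages. A dimension count settles $\mu=0$, a strictly filtered embedding of an auxiliary algebra settles antidominant $\mu$, and strictness of the shift homomorphisms settles the rest. The dimension count needs a separate Poisson spanning result \cite[Lemma 4.12]{LWW25a}, which in turn uses a Poisson presentation of $\C[\cW_\mu]$.

We run the induction on a different quantity, the \emph{weight}, and keep the degree only as a bound which is never exceeded. The weight is nonnegative for every $\mu$. To leading order in the weight, the $H$'s are central and the $B$'s obey the relations of the current algebra $\mathfrak n^+[t]$. This is equally true in the Poisson algebra $\Pt_\mu$ presented by \eqref{P0}--\eqref{P4}, so one argument covers both algebras.

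\begin{alphatheorem}[Corollary \ref{cor:straight}]\label{thm:B}
In $\Yt_\mu$ and in $\Pt_\mu$, a product of iterated brackets of generators which has degree at most $d$ is a linear combination of ordered PBW monomials of degree at most $d$.
\end{alphatheorem}

Theorem \ref{thm:A} follows quickly. Short calculations produce Poisson homomorphisms
\[
\gr^{F_\eta}\Yt_\mu\longleftarrow\Pt_\mu\longrightarrow\C[\iW_\mu],
\]
and each of them takes the spanning set of Theorem \ref{thm:B} to a basis.

\subsection{Related works}

We quote two things, both of which are also inputs in \cite{LWW25a}. One is the Poisson structure of the untwisted scheme $\cW_\mu$ (Theorem \ref{thm:W}). The other is the linear independence of PBW monomials in $\Yt_\mu$ (Theorem \ref{thm:PBW}), which makes no assertion about degrees. So that only published results are needed, Appendix \ref{app} derives the latter from the unshifted case. A reader who accepts it from \cite{LWW25b} can skip the appendix.

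Several ideas below are borrowed. The weight combines the loop filtration, familiar from Levendorskii's PBW theorem \cite{Le93}, with the filtration by the number of $B$'s in \cite[Proposition 2.13]{LWW25b}. Topley \cite[\S3]{T23} used loop filtrations, degrees on a free Lie algebra, and a degeneration to the sum of an abelian and a nilpotent Lie algebra in order to present Dirac reductions in type AI. The map $\Pt_\mu\to\gr\Yt_\mu$ and the relations of $\Pt_\mu$ come from \cite[\S4]{LWW25a}. What we add is the control of the degree during an induction on the weight, which makes the comparison of filtrations unnecessary.

Dominant shifts in type AI are also treated in \cite{TT24,BPT25}. The coideal realizations and quantum duality results of \cite{HL26,Lu26} open another route to the case $\mu=0$; we do not use them.

Section \ref{sec:setting} introduces the algebras and the fixed point loci. Theorem \ref{thm:B} is proved in Section \ref{sec:straight}, and Theorem \ref{thm:A} in Section \ref{sec:proof}.

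\section{Shifted iYangians and fixed point loci}\label{sec:setting}

In this section we define the objects in Theorem \ref{thm:A} and state the results that we quote.

\subsection{Shifted iYangians}

Let $\g$ be a simple Lie algebra of type ADE, with Cartan matrix $(c_{ij})_{i,j\in\I}$, Chevalley generators $\mathsf e_i,\mathsf h_i,\mathsf f_i$, positive roots $\Delta^+$ and root lattice $Q$. Let $\tau$ be a diagram automorphism with $\tau^2=\mathrm{id}$. Write $\I_0$ for the set of its fixed nodes, choose a set $\I_1$ of representatives of its other orbits, and put $\Qt=Q/(1+\tau)Q$.

For a coweight $\nu$ put $\nu_i=\langle\nu,\alpha_i\rangle$, and call $\nu$ \emph{even} if all $\nu_i$ are even. Throughout, $\mu$ is \emph{even spherical}: it is even, and $\mu=\eta+\tau\eta$ for a coweight $\eta$, which we fix. Thus $\mu_i=\mu_{\tau i}=\eta_i+\eta_{\tau i}$. We write $[x,y]_+=xy+yx$, and $\Sym$ denotes the sum over the two orderings of $r$ and $r'$.

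\begin{dfn}[{\cite[Definition 2.2]{LWW25b}}]\label{def:Y}
The algebra $\Yt_\mu$ has generators $H_i^{(r)}$ $(r\in\Z)$ and $B_i^{(s)}$ $(s\ge1)$ for $i\in\I$, and the relations
\begin{gather}
H_i^{(r)}=0\ \ (r<-\mu_i),\quad H_i^{(-\mu_i)}=1,\quad H_{\tau i}^{(r)}=(-1)^rH_i^{(r)},\quad [H_i^{(r)},H_j^{(r')}]=0,\label{Y0}\\
\begin{split}
[H_i^{(r+2)},B_j^{(s)}]-[H_i^{(r)},B_j^{(s+2)}]
&=\tfrac{c_{ij}-c_{\tau i,j}}2[H_i^{(r+1)},B_j^{(s)}]_+\\
&\quad+\tfrac{c_{ij}+c_{\tau i,j}}2[H_i^{(r)},B_j^{(s+1)}]_+
+\tfrac{c_{ij}c_{\tau i,j}}4[H_i^{(r)},B_j^{(s)}],
\end{split}\label{Y1}\\
[B_i^{(r+1)},B_j^{(s)}]-[B_i^{(r)},B_j^{(s+1)}]
=\tfrac{c_{ij}}2[B_i^{(r)},B_j^{(s)}]_++2(-1)^r\delta_{\tau i,j}H_j^{(r+s)},\label{Y2}\\
[B_i^{(r)},B_j^{(s)}]=(-1)^{r-1}\delta_{\tau i,j}H_j^{(r+s-1)}\qquad(c_{ij}=0),\label{Y3}
\end{gather}
together with, for $c_{ij}=-1$,
\begin{multline}\label{Y4}
\Sym\,[B_i^{(r)},[B_i^{(r')},B_j^{(s)}]]\\
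=\begin{cases}
0,&\tau i\ne i,j,\\
(-1)^{r-1}\sum_{p\ge0}4^{-p}\big([H_i^{(r+r'-2p-2)},B_j^{(s+1)}]-[H_i^{(r+r'-2p-2)},B_j^{(s)}]_+\big),&\tau i=i,\\
4\Sym\,(-1)^{r-1}\sum_{p\ge0}3^{-p-1}[B_i^{(r'+p)},H_j^{(r+s-p-1)}],&\tau i=j.
\end{cases}
\end{multline}
It is $\Qt$-graded, with $H_i^{(r)}$ in degree $0$ and $B_i^{(s)}$ in the class of $\alpha_i$.
\end{dfn}

\begin{rem}\label{rem:def}
In \cite{LWW25a,LWW25b} the sum in the second line of \eqref{Y4} is written $[H_i^{(r+r')},B_j^{(s-1)}]$. This is a convention for $s=1$, and follows by iterating \eqref{Y1} for $s>1$. The third relation in \eqref{Y0} is recorded there as a consequence of the others. We impose it, as \cite{LWW25b} does in split type, because for $\mathfrak{sl}_2$ and $\mu=0$ the other relations do not force $H^{(1)}=0$.
\end{rem}

For each $\beta\in\Delta^+$ choose $i_1,\dots,i_\ell$ such that $[\mathsf e_{i_1},[\mathsf e_{i_2},\dots,\mathsf e_{i_\ell}]\cdots]$ spans $\g_\beta$, and put
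\begin{equation}\label{rootvec}
B_\beta^{(s)}=[B_{i_1}^{(s)},[B_{i_2}^{(1)},\dots,B_{i_\ell}^{(1)}]\cdots].
\end{equation}
The same formula defines $b_\beta^{(s)}$, $e_\beta^{(s)}$, and so on, for other families of elements. The \emph{PBW generators} are
\begin{equation}\label{PBWgens}
B_\beta^{(s)}\ \ (\beta\in\Delta^+,\ s\ge1),\qquad
H_i^{(r)}\ \ (r>-\mu_i;\ i\in\I_1,\text{ or }i\in\I_0\text{ and $r$ even}).
\end{equation}
Order them totally, and set $\deg B_\beta^{(s)}=s+\langle\eta,\beta\rangle$ and $\deg H_i^{(r)}=r+\mu_i$. Let $F_\eta^d$ be the span of the ordered monomials of degree at most $d$.

\begin{thm}[{\cite[Theorem 2.16]{LWW25b}; see Appendix \ref{app}}]\label{thm:PBW}
The ordered monomials in \eqref{PBWgens} are linearly independent in $\Yt_\mu$.
\end{thm}

Let $\nu$ be antidominant with $\nu+\tau\nu$ even. Put $\ve_i=1$ for $\nu_i$ even and $\ve_i=\sqrt{-1}$ for $\nu_i$ odd, so that $\ve_i=\ve_{\tau i}$ and $\ve_i^2=(-1)^{\nu_i}$. Substitution in the relations shows that
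\begin{equation}\label{shiftY}
H_i^{(r)}\mapsto H_i^{(r-\nu_i-\nu_{\tau i})},\qquad B_i^{(s)}\mapsto\ve_iB_i^{(s-\nu_i)}
\end{equation}
defines a homomorphism $\Yt_\mu\to\Yt_{\mu+\nu+\tau\nu}$, the \emph{shift homomorphism} of \cite[Lemma 2.7]{LWW25b}.

\subsection{The Poisson algebra $\Pt_\mu$}

Let $\Pt_\mu$ be the Poisson algebra with generators $h_i^{(r)}$ $(r\in\Z)$ and $b_i^{(s)}$ $(s\ge1)$, and relations
\begin{gather}
h_i^{(r)}=0\ \ (r<-\mu_i),\quad h_i^{(-\mu_i)}=1,\quad h_{\tau i}^{(r)}=(-1)^rh_i^{(r)},\quad\{h_i^{(r)},h_j^{(r')}\}=0,\label{P0}\\
\{h_i^{(r)},b_j^{(s)}\}=\sum_{p\ge0}\big(c_{ij}-(-1)^pc_{\tau i,j}\big)h_i^{(r-p-1)}b_j^{(s+p)},\label{P1}\\
\{b_i^{(r+1)},b_j^{(s)}\}-\{b_i^{(r)},b_j^{(s+1)}\}=c_{ij}b_i^{(r)}b_j^{(s)}+2(-1)^r\delta_{\tau i,j}h_j^{(r+s)},\label{P2}\\
\{b_i^{(r)},b_j^{(s)}\}=(-1)^{r-1}\delta_{\tau i,j}h_j^{(r+s-1)}\qquad(c_{ij}=0),\label{P3}
\end{gather}
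together with, for $c_{ij}=-1$,
\begin{equation}\label{P4}
\Sym\,\{b_i^{(r)},\{b_i^{(r')},b_j^{(s)}\}\}=
\begin{cases}
0,&\tau i\ne i,j,\\
2(-1)^r\sum_{p\ge0}h_i^{(r+r'-2p-2)}b_j^{(s+2p)},&\tau i=i,\\
4\Sym\,(-1)^{r-1}\sum_{p\ge0}h_j^{(r+s-2p-2)}b_i^{(r'+2p)},&\tau i=j.
\end{cases}
\end{equation}
For later use, note that when $\tau i=j$ and $c_{ij}=-1$, relation \eqref{P1} gives
\begin{equation}\label{P1'}
\{b_i^{(s)},h_j^{(m)}\}=\sum_{p\ge0}\big(1+2(-1)^p\big)h_j^{(m-p-1)}b_i^{(s+p)}.
\end{equation}

\begin{rem}\label{rem:misprint}
These are the relations of \cite[\S4.2]{LWW25a}, with two misprints corrected. There the index $j$ and the factor $\delta_{\tau i,j}$ are missing from \eqref{P3}, and the superscripts in the second line of \eqref{P4} are off by one.
\end{rem}

\subsection{The schemes $\cW_\mu$ and $\iW_\mu$}

Let $G$ be the adjoint group of $\g$, with its standard subgroups $U^\pm$ and $T$. For an algebraic group $K$, let $K_1$ be the kernel of $K[\![z^{-1}]\!]\to K$. Set
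\[
\cW_\mu=U_1^+\,T_1\,z^\mu\,U_1^-\subset G(\!(z^{-1})\!).
\]
Let $\psi_i^\pm:U^\pm\to\mathbb G_a$ be the characters dual to the $\mathsf e_i$ and the $\mathsf f_i$. Define functions of $g=n^+tz^\mu n^-\in\cW_\mu$ by
\[
\psi_i^+(n^+)=\sum_{s\ge1}e_i^{(s)}z^{-s},\qquad
\alpha_i(tz^\mu)=\sum_{r}h_i^{(r)}z^{-r},\qquad
\psi_i^-(n^-)=\sum_{s\ge1}f_i^{(s)}z^{-s}.
\]
Conjugation by $T$ and the $\C^\times$-action $c\cdot g(z)=c^{-\eta}g(cz)c^{-\tau\eta}$ grade $\C[\cW_\mu]$ by $Q\times\Z$. Here $e_i^{(s)}$ has degree $(\alpha_i,s+\eta_i)$ and $h_i^{(r)}$ has degree $(0,r+\mu_i)$. Let $\pi:U^+[z]\,\cW_\mu\,U^-[z]\to\cW_\mu$ be the projection to the middle factor.

\begin{thm}[{\cite[Corollary 3.15, Theorem 5.15]{FKPRW}, \cite[Theorem A.8]{KPW22}}]\label{thm:W}
The algebra $\C[\cW_\mu]$ has a Poisson bracket of degree $(0,-1)$ with the following properties.
\begin{enumerate}
\item The $h_i^{(r)}$ Poisson commute, and
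\[
\{e_i^{(r)},f_j^{(s)}\}=\delta_{ij}h_i^{(r+s-1)},\qquad
\{h_i^{(r)},e_j^{(s)}\}=c_{ij}\sum_{p\ge0}h_i^{(r-p-1)}e_j^{(s+p)}.
\]
The $e_i^{(s)}$ satisfy \eqref{P2}--\eqref{P4}, with $e$ in place of $b$ and all terms containing an $h$ deleted.
\item $\C[\cW_\mu]$ is the polynomial ring on the $e_\beta^{(s)}$, the $f_\beta^{(s)}$ and the $h_i^{(r)}$ with $i\in\I$, $r>-\mu_i$. The sequences in \eqref{rootvec} may be chosen independently for the $e$'s and the $f$'s.
\item For antidominant $\nu,\nu'$, the map $\cW_{\mu+\nu+\nu'}\to\cW_\mu$, $g\mapsto\pi(z^{-\nu}gz^{-\nu'})$, is Poisson. It pulls $e_i^{(s)}$ back to $e_i^{(s-\nu_i)}$, and $h_i^{(r)}$ to $h_i^{(r-\nu_i-\nu'_i)}$.
\item For antidominant $\mu$, the scheme $\cW_\mu$ is a Poisson subscheme of the Poisson group $G(\!(z^{-1})\!)$ attached to the Manin triple $\big(\g(\!(z^{-1})\!),\g[z],z^{-1}\g[\![z^{-1}]\!]\big)$.
\end{enumerate}
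\end{thm}

Let $\sigma$ be the anti-involution of $G(\!(z^{-1})\!)$ whose differential sends $z$ to $-z$ and $\mathsf e_i,\mathsf h_i,\mathsf f_i$ to $\mathsf f_{\tau i},\mathsf h_{\tau i},\mathsf e_{\tau i}$. Since $\sigma(z^\mu)=(-z)^{\tau\mu}=z^\mu$, it preserves $\cW_\mu$, and
\begin{equation}\label{sigma}
\sigma^*e_i^{(s)}=(-1)^sf_{\tau i}^{(s)},\qquad\sigma^*h_i^{(r)}=(-1)^rh_{\tau i}^{(r)}.
\end{equation}
For $\nu$ as in \eqref{shiftY}, define $\ve\in T$ by $\alpha_i(\ve)=\ve_i$, and let
\[
\iota:\cW_{\mu+\nu+\tau\nu}\to\cW_\mu,\qquad g\mapsto\ve\,\pi(z^{-\nu}gz^{-\tau\nu})\,\ve^{-1}.
\]
This map is Poisson by Theorem \ref{thm:W}. The next lemma, essentially \cite[Lemma 4.5]{LWW25a}, is needed to define the geometric side of Theorem \ref{thm:A}.

\begin{lem}\label{lem:sigma}
The map $\iota$ commutes with $\sigma$, and $\sigma$ is a Poisson involution of $\cW_\mu$.
\end{lem}

\begin{proof}
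We have $\sigma(\ve)=\ve$ and $(-1)^\nu=(-1)^{\tau\nu}=\ve^2=\ve^{-2}$. Hence $\sigma$ commutes with $g\mapsto\ve z^{-\nu}gz^{-\tau\nu}\ve^{-1}$. As $\pi$ commutes with $\sigma$ and with conjugation by $T$, the first claim follows. Since $\nu$ is antidominant, $g\mapsto\ve^{-1}z^\nu gz^{\tau\nu}\ve$ is a section of $\iota$, so $\iota^*$ is injective.

On $G(\!(z^{-1})\!)$, the map $\sigma$ is the composite of inversion with an automorphism which preserves both halves of the Manin triple and negates its pairing. Both maps are anti-Poisson, so $\sigma$ is Poisson. Choose $\nu$ with $\mu+\nu+\tau\nu$ antidominant. Then $\sigma$ is Poisson on $\cW_{\mu+\nu+\tau\nu}$ by Theorem \ref{thm:W}(4), and hence on $\cW_\mu$ by the injectivity of $\iota^*$.
\end{proof}

Let $\iW_\mu=(\cW_\mu)^\sigma$. Its coordinate ring is the quotient of $\C[\cW_\mu]$ by all $\sigma^*x-x$, and we denote the quotient map by $x\mapsto\ol x$. Put $b_i^{(s)}=\ol{e_i^{(s)}}$, and keep the name $h_i^{(r)}$ for $\ol{h_i^{(r)}}$. The $\C^\times$-action and the subgroup $\{t\in T\mid\tau(t)=t^{-1}\}$ commute with $\sigma$, so $\C[\iW_\mu]$ is graded by $\Qt\times\Z$.

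The \emph{doubled Dirac bracket} on $\C[\iW_\mu]$ is $\{\ol x,\ol y\}=\frac12\,\ol{\{x+\sigma^*x,\,y+\sigma^*y\}}$. The functions $\{x+\sigma^*x,y\}$ and $\{x+\sigma^*x,\sigma^*y\}$ are exchanged by $\sigma^*$, so they have the same restriction. This gives the one-sided formula (cf.\ \cite[Proposition 5.36]{LPV13} and \cite[\S3.2]{BPT25})
\begin{equation}\label{Dirac}
\{\ol x,\ol y\}=\ol{\{x+\sigma^*x,\,y\}}.
\end{equation}
By Lemma \ref{lem:sigma}, $\iota$ restricts to a Poisson map $\iW_{\mu+\nu+\tau\nu}\to\iW_\mu$, the \emph{shift map}.

\begin{rem}\label{rem:eps}
The conjugation by $\ve$ is not written in \cite[Proposition 4.7]{LWW25a}. It is trivial for even $\nu$. For other $\nu$ it is needed to preserve the fixed point loci, and it matches the factors $\ve_i$ in \eqref{shiftY}.
\end{rem}

\section{The straightening law}\label{sec:straight}

In this section we prove Theorem \ref{thm:B}. Neither Theorem \ref{thm:PBW} nor Theorem \ref{thm:W} is used.

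\subsection{A current algebra}

The following lemma is a form of the known presentation of $\mathfrak n^+[t]$; see \cite{Le93,En03}. We include a short proof.

\begin{lem}\label{lem:current}
Let $\mathfrak l$ be the Lie algebra with generators $x_i^{(s)}$ $(i\in\I,\ s\ge1)$, whose relations say that the left sides of \eqref{Y2}--\eqref{Y4} vanish with $x$ in place of $B$. Then a bracket $[x_{i_1}^{(s_1)},[x_{i_2}^{(s_2)},\dots,x_{i_\ell}^{(s_\ell)}]\cdots]$ depends on the $s_k$ only through their sum, and the elements $x_\beta^{(s)}$ span $\mathfrak l$.
\end{lem}

\begin{proof}
By Serre's presentation of $\mathfrak n^+$, there is a homomorphism $\varphi:\mathfrak n^+\to\mathfrak l$ with $\mathsf e_i\mapsto x_i^{(1)}$. The relations are stable under the derivation $D:x_i^{(s)}\mapsto x_i^{(s+1)}$. We prove the first claim by induction on $\ell$. Once it is known in length $\ell$, write $x_{\mathbf i}(n)$ for the bracket with $\mathbf i=(i_1,\dots,i_\ell)$ and $\sum_k(s_k-1)=n$. Then $Dx_{\mathbf i}(n)=\ell\,x_{\mathbf i}(n+1)$, and so
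\begin{equation}\label{Dformula}
x_{\mathbf i}(n)=\ell^{-n}D^n\varphi\big([\mathsf e_{i_1},[\mathsf e_{i_2},\dots,\mathsf e_{i_\ell}]\cdots]\big).
\end{equation}
Thus $x_{\mathbf i}(n)$ is a multiple of $x_\beta^{(n+1)}$ if $\beta=\sum_k\alpha_{i_k}$ is a root, and is zero otherwise. Such brackets span $\mathfrak l$, so the second claim follows from the first.

For $\ell=2$ the first claim is the relation coming from \eqref{Y2}. For $\ell\ge3$ consider
\[
[x_i^{(r)},[x_j^{(s)},x_{\mathbf k}(n)]]=[[x_i^{(r)},x_j^{(s)}],x_{\mathbf k}(n)]+[x_j^{(s)},[x_i^{(r)},x_{\mathbf k}(n)]],
\]
and let $\gamma$ be the sum of the simple roots indexed by $\mathbf k$. By induction, the left side depends only on $(r,s+n)$, and it vanishes unless $\gamma$ and $\alpha_j+\gamma$ are roots. Assume that they are. Then $\alpha_i+\alpha_j$ and $\alpha_i+\gamma$ are not both roots. Otherwise $\alpha_i,\alpha_j,\gamma$ would have pairwise inner products $-1$, and their sum would have length zero. So one of the two terms on the right vanishes for all $r,s,n$. The other depends only on $(r+s,n)$, or only on $(s,r+n)$. In either case the left side depends only on $r+s+n$.
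\end{proof}

\subsection{Degree and weight}

The \emph{letters} are the symbols $B_i^{(s)}$ and those $H_i^{(r)}$ which occur in \eqref{PBWgens}. By \eqref{Y0}, any other $H_i^{(r)}$ stands for $0$, $1$ or $\pm$ a letter. A \emph{word} is an iterated bracket of letters. A \emph{term} is a formal product of words, possibly empty.

Fix an integer $N\ge0$ with $2N\ge\mu_i$ for all $i$. Define the degree and the weight of a word by
\begin{align*}
\deg B_i^{(s)}&=s+\eta_i,&\deg H_i^{(r)}&=r+\mu_i,&\deg[x,y]&=\deg x+\deg y-1,\\
\wt B_i^{(s)}&=s+N,&\wt H_i^{(r)}&=r+\mu_i,&\wt[x,y]&=\wt x+\wt y,
\end{align*}
and extend both additively to terms. The degree of $B_\beta^{(s)}$ agrees with the one given earlier. All weights are nonnegative.

Let $A$ be either an associative algebra, with the commutator as its bracket, or a Poisson algebra. Give each letter a value in $A$. Let $A(d,w)$ be the span of the values of all terms of degree at most $d$ and weight at most $w$. By the Leibniz rule,
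\begin{equation}\label{Leibniz}
\begin{split}
A(d,w)\,A(d',w')&\subset A(d+d',w+w'),\\
[A(d,w),A(d',w')]&\subset A(d+d'-1,w+w').
\end{split}
\end{equation}
The free Lie algebra $L$ on the letters is graded by degree and by weight. Call an element $x\in L$, homogeneous for both, \emph{reducible in $A$} if its value lies in $A(\deg x,\wt x-1)$.

\begin{prop}\label{prop:straight}
Suppose that the brackets of an $H$-letter with any letter, and the left sides of \eqref{Y2}--\eqref{Y4}, are reducible in $A$. Then $A(d,w)$ is spanned by the ordered monomials of degree at most $d$ and weight at most $w$.
\end{prop}

\begin{proof}
By \eqref{Leibniz}, the reducible elements span a bigraded ideal $J$ of $L$. In $L/J$ the $H$-letters are central, and the $B$-letters satisfy the relations of Lemma \ref{lem:current}. So the PBW generators span $L/J$. Taking homogeneous components, we obtain:
\begin{itemize}
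\item[$(*)$] modulo $A(d,w-1)$, a word of degree $d$ and weight $w$ equals a linear combination of PBW generators of degree $d$ and weight $w$.
\end{itemize}

Now take a term with $n$ factors, of degree at most $d$ and weight at most $w$. We use induction on $w$, and for fixed $w$ on $n$. Apply $(*)$ to each factor. By \eqref{Leibniz} the error lies in $A(d,w-1)$, where the claim is known. We may therefore assume that the term is a product of $n$ PBW generators. Exchanging two adjacent factors changes nothing in the Poisson case. In the associative case it adds a term with $n-1$ factors, the same weight and smaller degree, for which the claim is again known. So the factors can be put in order.
\end{proof}

\begin{cor}\label{cor:straight}
Proposition \ref{prop:straight} applies to $\Yt_\mu$, and to $\Pt_\mu$ with the letters evaluated at $b_i^{(s)},h_i^{(r)}$. In particular, Theorem \ref{thm:B} holds.
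\end{cor}

\begin{proof}
The table gives the degree and weight of the left side of each relation of $\Yt_\mu$, and a bound for the weights on its right side. The bounds use only $\mu_i\le2N$.
\[
\begin{array}{c|l|l|l}
&\text{degree on the left}&\text{weight on the left}&\text{weights on the right}\\ \hline
\eqref{Y1}&r+s+1+\mu_i+\eta_j&r+s+2+\mu_i+N&\le r+s+1+\mu_i+N\\
\eqref{Y2}&r+s+\eta_i+\eta_j&r+s+1+2N&\le r+s+2N\\
\eqref{Y3}&r+s-1+\eta_i+\eta_j&r+s+2N&\le r+s-1+2N\\
\eqref{Y4}&r+r'+s-2+2\eta_i+\eta_j&r+r'+s+3N&\le r+r'+s-1+3N
\end{array}
\]
Since $\mu_i=\eta_i+\eta_{\tau i}$, every term on the right has the same degree as the left side, except for the last term of \eqref{Y1} and the terms with $p>0$ in the second line of \eqref{Y4}. These have smaller degree. So all four left sides are reducible. The $H$'s commute, and \eqref{Y1} shows by induction on $r$ that $[H_i^{(r)},B_j^{(s)}]$ is reducible; the induction starts because brackets with scalars vanish.

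In each of \eqref{P1}--\eqref{P4}, the same count shows that the right side has the same degree as the left side and smaller weight. This gives the hypothesis for $\Pt_\mu$.
\end{proof}

\section{Proof of the quantization theorem}\label{sec:proof}

In this section we identify $\Pt_\mu$ first with $\gr^{F_\eta}\Yt_\mu$ and then with $\C[\iW_\mu]$. By Corollary \ref{cor:straight}, $\Pt_\mu$ is spanned by the ordered monomials. So a Poisson homomorphism out of $\Pt_\mu$ is an isomorphism as soon as it takes these monomials to a basis.

\subsection{The associated graded of $\Yt_\mu$}

\begin{prop}\label{prop:gr}
$F_\eta$ is an algebra filtration with commutative associated graded, and it does not depend on the choice or the order of the PBW generators. Sending $h_i^{(r)},b_i^{(s)}$ to the symbols of $H_i^{(r)},B_i^{(s)}$ defines a Poisson isomorphism $\Pt_\mu\to\gr^{F_\eta}\Yt_\mu$.
\end{prop}

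\begin{proof}
By Corollary \ref{cor:straight}, $F_\eta^d$ is the span of \emph{all} terms of degree at most $d$. With \eqref{Leibniz} this proves the first sentence.

Write $h_i^{(r)},b_i^{(s)}$ for the symbols. Read each relation of $\Yt_\mu$ modulo $F_\eta^{d-1}$, where $d$ is the degree of its left side. Then \eqref{Y0}, \eqref{Y2} and \eqref{Y3} become \eqref{P0}, \eqref{P2} and \eqref{P3}, while \eqref{Y1} becomes
\[
\{h_i^{(r+2)},b_j^{(s)}\}-\{h_i^{(r)},b_j^{(s+2)}\}
=(c_{ij}-c_{\tau i,j})h_i^{(r+1)}b_j^{(s)}+(c_{ij}+c_{\tau i,j})h_i^{(r)}b_j^{(s+1)}.
\]
The right side of \eqref{P1} satisfies the same recursion, and both sides of \eqref{P1} vanish for $r\le-\mu_i$. Hence \eqref{P1} holds.

The first line of \eqref{Y4} gives the first line of \eqref{P4}. In the second line only $p=0$ survives. With $m=r+r'-2$, relation \eqref{P1} gives
\[
\{h_i^{(m)},b_j^{(s+1)}\}-2h_i^{(m)}b_j^{(s)}=-2\sum_{p\ge0}h_i^{(m-2p)}b_j^{(s+2p)},
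\]
as required. In the third line, substitute \eqref{P1'} into the sum over $p$. The coefficient of $h_j^{(r+s-n-2)}b_i^{(r'+n)}$ in that sum is the coefficient of $u^n$ in
\[
\frac1{3-u}\Big(\frac1{1-u}+\frac2{1+u}\Big)=\frac1{1-u^2},
\]
again as required. So the homomorphism exists. It takes the ordered monomials to their symbols, and these form a basis by Theorem \ref{thm:PBW}.
\end{proof}

\subsection{The coordinate ring of $\iW_\mu$}

\begin{lem}\label{lem:rel}
The functions $h_i^{(r)},b_i^{(s)}$ on $\iW_\mu$ satisfy \eqref{P0}--\eqref{P4}.
\end{lem}

\begin{proof}
We use \eqref{sigma}, \eqref{Dirac} and Theorem \ref{thm:W}(1). Relation \eqref{P0} is immediate, and \eqref{P1} is the restriction of the formula for $\{h_i^{(r)}+(-1)^rh_{\tau i}^{(r)},e_j^{(s)}\}$. Next,
\begin{equation}\label{bx}
\{b_i^{(r)},\ol x\}=\ol{\{e_i^{(r)},x\}}+(-1)^r\,\ol{\{f_{\tau i}^{(r)},x\}}\qquad(x\in\C[\cW_\mu]).
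\end{equation}
In particular
\begin{equation}\label{bb}
\{b_i^{(r)},b_j^{(s)}\}=\ol{\{e_i^{(r)},e_j^{(s)}\}}+(-1)^{r-1}\delta_{\tau i,j}h_j^{(r+s-1)},
\end{equation}
which gives \eqref{P2} and \eqref{P3}.

Let $c_{ij}=-1$. Bracket \eqref{bb} with one more $b_i$, using \eqref{bx} and the Jacobi identity, and symmetrize. The term with three $e$'s vanishes. What remains of the left side of \eqref{P4} is
\[
\Sym\,(-1)^{r-1}\Big(\delta_{\tau i,i}\,\ol{\{h_i^{(r+r'-1)},e_j^{(s)}\}}
+\delta_{\tau i,j}\,\ol{\{e_i^{(r')},h_j^{(r+s-1)}\}}
+\delta_{\tau i,j}\,\{b_i^{(r')},h_j^{(r+s-1)}\}\Big).
\]
This is zero if $\tau i\ne i,j$. If $\tau i=i$, it equals
\[
\big((-1)^r+(-1)^{r'}\big)\sum_{p\ge0}h_i^{(r+r'-p-2)}b_j^{(s+p)},
\]
which agrees with \eqref{P4} because $h_i^{(m)}=0$ for odd $m$. If $\tau i=j$, then by \eqref{P1'} it equals
\[
\Sym\,(-1)^{r-1}\sum_{p\ge0}\big(2+2(-1)^p\big)h_j^{(r+s-p-2)}b_i^{(r'+p)},
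\]
which is the last line of \eqref{P4}.
\end{proof}

\begin{lem}\label{lem:free}
$\C[\iW_\mu]$ is the polynomial ring on the elements $b_\beta^{(s)},h_i^{(r)}$ indexed as in \eqref{PBWgens}.
\end{lem}

\begin{proof}
In Theorem \ref{thm:W}(2), take the sequence defining $f_{\tau\beta}^{(s)}$ to be the $\tau$-image of the one defining $e_\beta^{(s)}$. Then $\sigma^*e_\beta^{(s)}=\pm f_{\tau\beta}^{(s)}$, so $\sigma^*$ permutes the polynomial generators up to sign. Hence $\C[\iW_\mu]$ is the polynomial ring on the restrictions of the $e_\beta^{(s)}$ and the $h_i^{(r)}$ indexed as in \eqref{PBWgens}. Grade it as $\bigoplus_{n\ge0}C_n$, by placing the restriction of $e_\beta^{(s)}$ in degree $\hgt\beta$ and the $h$'s in degree $0$.

Inside $\C[\cW_\mu]$, let $R^0$ be the subalgebra generated by the $h_i^{(r)}$. Let $R^+=\bigoplus_nR_n^+$ be the subalgebra generated by the $e_\beta^{(s)}$, graded by height. Thus $C_n$ is the image of $R^0R_n^+$. Proposition \ref{prop:straight}, applied with $B_i^{(s)}\mapsto e_i^{(s)}$ and the $H$-letters sent to $0$, shows that $R^+$ is closed under the bracket. By Theorem \ref{thm:W}(1) and the Jacobi and Leibniz rules, induction on $n$ then gives
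\[
\{R^0,R_n^+\}\subset R^0R_n^+,\qquad\{f_j^{(r)},R_n^+\}\subset R^0R_{n-1}^+.
\]
So \eqref{bx} yields
\[
\{b_i^{(r)},\ol x\}\equiv\ol{\{e_i^{(r)},x\}}\pmod{C_{n-1}}\qquad(x\in R_n^+).
\]
Also $\{b_i^{(r)},C_0\}\subset C_1$ by \eqref{P1}. Hence $\{b_i^{(r)},C_n\}\subset C_{n+1}+C_{n-1}$, and induction on the length of the bracket \eqref{rootvec} shows that
\[
b_\beta^{(s)}-\ol{e_\beta^{(s)}}\in\bigoplus_{n<\hgt\beta}C_n.
\]
This difference involves only the $h$'s and the variables attached to roots of smaller height. The change of variables is therefore unitriangular.
\end{proof}

\begin{prop}\label{prop:geom}
Parts (1)--(3) of Theorem \ref{thm:A} hold.
\end{prop}

\begin{proof}
Lemma \ref{lem:rel} gives a Poisson homomorphism $\Pt_\mu\to\C[\iW_\mu]$. By Lemma \ref{lem:free} it takes the ordered monomials to a basis, so it is an isomorphism. This proves (2) and (3). Combining it with Proposition \ref{prop:gr} gives the isomorphism in (1). It is $\Qt\times\Z$-graded, because corresponding Poisson generators have equal degrees and both brackets have degree $(0,-1)$.
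\end{proof}

\subsection{Shift maps}

\begin{prop}\label{prop:shift}
Part (4) of Theorem \ref{thm:A} holds.
\end{prop}

\begin{proof}
Use $\eta$ for the degrees on $\Yt_\mu$, and $\eta+\nu$ on $\Yt_{\mu+\nu+\tau\nu}$. Then \eqref{shiftY} takes each letter to a multiple of a letter of the same degree, and hence does the same for terms. Each filtered piece is the span of all terms of bounded degree, so the shift homomorphism is filtered. Its associated graded is the Poisson map with
\[
h_i^{(r)}\mapsto h_i^{(r-\nu_i-\nu_{\tau i})},\qquad b_i^{(s)}\mapsto\ve_ib_i^{(s-\nu_i)}.
\]
By Theorem \ref{thm:W}(3), pullback along the shift map has the same effect on these Poisson generators. The two maps are therefore equal.
\end{proof}

The proof of Theorem \ref{thm:A} is complete.

\appendix
\section{Linear independence of the PBW monomials}\label{app}

For $\mu=0$, Theorem \ref{thm:PBW} is \cite[Theorem 4.12]{LWZ25} in split type and \cite[Theorem 3.6]{LZ25} otherwise. We deduce the general case by the method of \cite[\S3.12]{FKPRW} and \cite[\S2.3]{LWW25b}.

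By Corollary \ref{cor:straight}, the ordered monomials of weight at most $w$ span a space which does not depend on the order or on the sequences in \eqref{rootvec}. Their number is finite and also independent of these choices. So for each $\mu$, independence for one choice implies it for all.

Fix an even $k\ge0$ with $2k\ge\mu_i$ for all $i$. Define $\widetilde{\mathcal Y}$ as in Definition \ref{def:Y}, but replace the first two relations of \eqref{Y0} by $H_i^{(r)}=0$ for $r<-2k$. Section \ref{sec:straight} applies to $\widetilde{\mathcal Y}$ with $N=\eta_i=k$, with $2k$ in place of $\mu_i$, and with the $H_i^{(-2k)}$, $i\in\I_0\cup\I_1$, as extra letters and PBW generators of weight $0$. So the ordered monomials span $\widetilde{\mathcal Y}$. Since $k$ is even, there is a homomorphism
\[
\theta:\widetilde{\mathcal Y}\to\Yt_0\otimes\C[\xi_i\mid i\in\I],\qquad
B_i^{(s)}\mapsto\xi_iB_i^{(s+k)},\quad H_i^{(r)}\mapsto\xi_i\xi_{\tau i}H_i^{(r+2k)}.
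\]
By the first claim of Lemma \ref{lem:current}, $\theta(B_\beta^{(s)})$ is a monomial in the $\xi_i$ times $B_\beta^{(s+k\hgt\beta)}$, up to terms of smaller weight. Order the PBW generators of $\Yt_0$ compatibly. Then $\theta$ takes an ordered monomial $m$ to $\xi^{\gamma}(m'+\text{terms of smaller weight})$, with $m'$ an ordered monomial of $\Yt_0$. Here $m'$ determines all factors of $m$ other than the $H_i^{(-2k)}$, and $\xi^\gamma$ then determines the exponents of these. By the case $\mu=0$ and Corollary \ref{cor:straight}, the images are linearly independent. Thus the ordered monomials form a basis of $\widetilde{\mathcal Y}$.

Put the $H$'s last in the order. Then $\widetilde{\mathcal Y}$ is a free right module over the polynomial ring in its $H$-letters, with the ordered monomials in the $B_\beta^{(s)}$ as a basis. Let $\mathcal I$ be the left ideal generated by the elements $H_i^{(r)}-\delta_{r,-\mu_i}$ with $r\le-\mu_i$. By freeness, the ordered monomials in \eqref{PBWgens} form a basis of $\widetilde{\mathcal Y}/\mathcal I$. Finally, \eqref{Y1} and induction on $r$ give
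\[
[H_i^{(r)},B_j^{(s)}]\in\sum_{r'<r}\widetilde{\mathcal Y}\,H_i^{(r')}.
\]
So $\mathcal I$ is a two-sided ideal, and $\widetilde{\mathcal Y}/\mathcal I=\Yt_\mu$. This proves Theorem \ref{thm:PBW}.

\end{document}
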